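\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}'}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\aL}{\mathfrak{a}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\sL}{\mathfrak{s}}
\newcommand{\B}{\overline{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
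\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{req}{Remark}

\title{\textbf{A short proof of the topological Paley-Wiener-Schwartz theorem for homogeneous vector bundles on $G/K$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olbrich and Palmirotta determined, together with its topology, the Fourier image of the compactly supported distributional sections of a homogeneous vector bundle on a symmetric space $X=G/K$ of non-compact type. Their proof rests on Delorme's Paley-Wiener theorem and on the Plancherel formula. We give a short proof which uses neither. It reduces the theorem to division by polynomials in Euclidean space and to Weyl's character formula.
\end{abstract}

\tableofcontents

\section{Introduction}

By the Paley-Wiener-Schwartz theorem, an entire function on $\C^n$ is the Fourier transform of a distribution supported in the ball of radius $r$ exactly when it has exponential type $r$, up to a polynomial factor (\cite{Hor1}, Thm.~7.3.1). On a semisimple Lie group, growth conditions do not suffice. The transform must also respect the relations between principal series representations.

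For scalar functions on $X=G/K$, the image was found by Helgason \cite{Hel73} and Gangolli \cite{Gan}, and for distributions by Helgason \cite{Hel73} and by Eguchi, Hashizume and Okamoto \cite{EHO}. Arthur \cite{Art} treated $K\times K$-finite functions on $G$ by means of multi-dimensional residues. Delorme \cite{Del05} reproved this using intertwining operators and the classification of irreducible representations, and removed the $K$-finiteness using the Plancherel formula. Van den Ban and Schlichtkrull \cite{BS} obtained a topological theorem for $K$-finite distributions on reductive symmetric spaces. Olbrich and Palmirotta \cite{OP} transferred Delorme's theorem to sections of homogeneous vector bundles, and then passed to distributions with the help of Camporesi's Plancherel theorem \cite{Cam}.

We prove their main theorem (\cite{OP}, Thm.~4; Thm.~\ref{thm:main} below) in full generality, without assuming any Paley-Wiener theorem or inversion formula on $G$ or $X$. As in \cite{OP}, (Level~2) refers to sections and (Level~3) to spherical functions. After the preliminaries of Section~\ref{sect:FT}, there are three steps.
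\begin{itemize}
\item In Section~\ref{sect:intw}, we see that a $K$-finite $\psi$ satisfying the intertwining conditions agrees, to any order on any finite set, with the transform of a distribution supported at the origin.
\item In Section~\ref{sect:Kfin}, Euclidean division turns this local statement into a finite sum $\psi=\sum_j b_j\,\F d_j$. The $d_j$ are supported at the origin, and the $b_j$ are functions of the infinitesimal character of exponential type $r$. Weyl's character formula shows that each summand comes from a distribution supported in the ball of radius $r$.
\item In Section~\ref{sect:PWS}, an elliptic estimate removes the $K$-finiteness and gives the topology.
\end{itemize}
The theorem for smooth sections comes out as a corollary. Apart from Euclidean analysis and basic structure theory, the one substantial input is Casselman's subrepresentation theorem. We need it only for injectivity, and it is used in \cite{OP} as well.

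The first step is due in substance to van den Ban and Souaifi (\cite{BSo}, Sects.~1 and~5). Prop.~\ref{prop:mult} is a form of Arthur's multiplier theorem (\cite{Art}, Thm.~III.4.2), which he deduced from his Paley-Wiener theorem. Delorme \cite{Del84} found an elementary proof based on Flensted-Jensen's duality \cite{FJ} (see also \cite{DFJ}), and our proof is a variant of his. The bornological argument for the continuity of the transform is the one in \cite{OP}. Division with bounds appears in \cite{OP2}, where it is combined with Thm.~\ref{thm:main} to solve invariant differential equations. What we have not found in the literature is that division and multipliers together \emph{imply} the Paley-Wiener theorem (Prop.~\ref{prop:Kfin}).

\section{The Fourier transform for sections and two estimates}\label{sect:FT}

Let $G$ be a connected semisimple Lie group of non-compact type with finite centre. Fix a Cartan decomposition $\g=\kk\oplus\pp$ and an Iwasawa decomposition $g=\kappa(g)a(g)n(g)\in KAN$, and let $M=Z_K(A)$ and $\rho$ be as usual. Haar measures of compact groups have mass one. We fix an invariant metric on $X=G/K$. It comes from an invariant bilinear form on $\g$ which is positive on $\pp$ and negative on $\kk$. With $o=eK$, put
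\[
\B_r=\{g\in G \mid \dist(gK,o)\le r\}.
\]
Then $\B_r^{-1}=\B_r$, $\B_R\B_r\subset\B_{R+r}$, and $|\log a(g)|\le r$ on $\B_r$.

For a finite-dimensional representation $\sigma$ of $M$ and $\lambda\in\aL^*_\C$, the principal series representation acts on $H^\sigma_\infty=\{\phi\in C^\infty(K,E_\sigma)\mid \phi(km)=\sigma(m)^{-1}\phi(k)\}$ by
\begin{equation}\label{eq:ps}
(\pi_{\sigma,\lambda}(g)\phi)(k)=a(g^{-1}k)^{-(\lambda+\rho)}\phi(\kappa(g^{-1}k)).
\end{equation}
Fix a finite-dimensional unitary representation $(\tau,E_\tau)$ of $K$, not necessarily irreducible, and write $H=H^{\tau|_M}_\infty$ and $\pi_\lambda=\pi_{\tau|_M,\lambda}$. A decomposition $\tau|_M=\sigma_1\oplus\dots\oplus\sigma_p$ into irreducibles gives $H=H_1\oplus\dots\oplus H_p$. We denote the components of $\psi$ by $\psi_i$. The formula $(\iota v)(k)=\tau(k)^{-1}v$ defines a $K$-map $\iota:E_\tau\to H$.

Given a finite set $\Gamma\subset\widehat K$, we write $P$ for the projection of any $K$-module onto its types in $\Gamma$. The space $PH$ is finite-dimensional. By \eqref{eq:ps}, if $\phi$ is $K$-finite, then $P\pi_\lambda(g)\phi$ and its $\lambda$-derivatives are real analytic in $g$.

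\subsubsection*{Fourier transform in (Level 2) and (Level 3)}

Sections of $\E_\tau$ are $E_\tau$-valued functions or distributions on $G$ with $T(gk)=\tau(k)^{-1}T(g)$. Left translation and its derivatives are denoted by $l$. We abbreviate
\[
\EE=C^{-\infty}_c(X,\E_\tau)=C^\infty(X,\E_{\tilde\tau})',\qquad \EE_r=C^{-\infty}_r(X,\E_\tau),
\]
where $\tilde\tau$ is the dual of $\tau$ and the index $r\ge0$ means support in $\B_r$. The space $\EE$ carries the strong dual topology. For $v\in E_\tau$, define $\delta_v\in\EE_0$ by $\langle\delta_v,h\rangle=\langle v,h(e)\rangle$.

For a second finite-dimensional unitary representation $\gamma$ of $K$, the compactly supported $(\gamma,\tau)$-spherical distributions form the space $C^{-\infty}_c(G,\gamma,\tau)=\Hom_K(E_\gamma,\EE)$. Likewise $C^{-\infty}_r(G,\gamma,\tau)=\Hom_K(E_\gamma,\EE_r)$.

\begin{defn}[Fourier transform]
Let $e_{\lambda,k}(g)=a(g^{-1}k)^{-(\lambda+\rho)}\tau(\kappa(g^{-1}k))^{-1}$. For $T\in\EE$, $S\in C^{-\infty}_c(G,\gamma,\tau)$ and $w\in E_\gamma$, set
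\[
\F T(\lambda,k)=\langle T,e_{\lambda,k}\rangle\in E_\tau,\qquad
\prescript{}{\gamma}{\F}S(\lambda)w=\F(Sw)(\lambda,1).
\]
\end{defn}

Since $e_{\lambda,k}(g)v=(\pi_\lambda(g)\iota v)(k)$, we have $\F T\in\Hol(\aL^*_\C,H)$ and
\begin{equation}\label{eq:FT}
\F T(\lambda)=\int_G\pi_\lambda(g)\,\iota T(g)\,dg,\qquad \F(l_gT)(\lambda)=\pi_\lambda(g)\F T(\lambda),\qquad \F\delta_v=\iota v .
\end{equation}
Here and below, integrals against $T$ are meant as pairings. If $d\in\EE_0$, then $\F d$ is a polynomial in $\lambda$.

\subsubsection*{Norms and estimates}

Let $Y_\alpha$ be the monomials in a basis of $\kk$. For $\psi\in\Hol(\aL^*_\C,H)$ and $N\in\mathbb Z$, put
\[
\|\psi\|_{r,N,\alpha}=\sup_{\lambda,k}\,(1+|\lambda|^2)^{-N-|\alpha|/2}e^{-r|\Rea\lambda|}\,|l_{Y_\alpha}\psi(\lambda,k)|,\qquad \|\psi\|_{r,N}=\|\psi\|_{r,N,0}.
\]
We use $\|\cdot\|_{r,N}$ in the same sense for entire functions with values in a finite-dimensional space. Let $|h|_{s,R}$ be the $C^s$-norm on $\B_R$ of a function $h$ on $G$. For $T\in\EE_r$, put
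\[
|T|_{-s,r}=\sup\{|\langle T,h\rangle| \mid h\in C^\infty(X,\E_{\tilde\tau}),\ |h|_{s,r+1}\le1\}.
\]
By Banach-Steinhaus, a subset of $\EE$ is bounded if and only if it lies in some $\EE_r$ and some $|\cdot|_{-s,r}$ is bounded on it. Constants $C$ may depend on the group, the bundle, $\Gamma$ and the indices of the norms, but not on the functions being estimated.

\begin{lem}\label{lem:growth}
\begin{itemize}
\item[(a)] For $T\in\EE_r$, we have $\|\F T\|_{r,s,\alpha}\le C|T|_{-s,r}$.
\item[(b)] For $\eta\in C^\infty(G)$ supported in $\B_R$, $\phi\in H$ and $N\in\N_0$, we have
\[
\sup_K|\pi_\lambda(\eta)\phi|\le C|\eta|_{2N,R}\,(1+|\lambda|^2)^{-N}e^{R|\Rea\lambda|}\sup_K|\phi| .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) We argue as in the Euclidean case. Using $\exp:\pp\cong X$, choose for $0<\epsilon\le1$ a function $\chi_\epsilon$ on $X$ which equals $1$ near $\B_r$, is supported in $\B_{r+\epsilon}$, and has $j$-th derivatives $O(\epsilon^{-j})$. On $\B_{r+\epsilon}$, the $j$-th derivatives of $e_{\lambda,k}(g)$ in $(g,k)$ are $O((1+|\lambda|)^je^{(r+\epsilon)|\Rea\lambda|})$. Now differentiate $\F T(\lambda,k)=\langle T,\chi_\epsilon e_{\lambda,k}\rangle$ in $k$ and take $\epsilon=(1+|\lambda|)^{-1}$.

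(b) Integration in Iwasawa coordinates gives
\[
(\pi_\lambda(\eta)\phi)(k)=\int_K\int_A a^{-\lambda}\Big[a^{\rho}\int_N\eta\big(k(k'an)^{-1}\big)\,dn\Big]\,da\ \phi(k')\,dk' .
\]
The bracket vanishes for $|\log a|>R$, and its derivatives in $\log a$ up to order $2N$ are bounded by $C|\eta|_{2N,R}$. Integrate by parts on $A$.
\end{proof}

\section{On Delorme's intertwining conditions}\label{sect:intw}

We recall the conditions of (\cite{OP}, Thm.~2). The group $G$ acts on $\Hol(\aL^*_\C,H^\sigma_\infty)$ by $(g\cdot\psi)(\lambda)=\pi_{\sigma,\lambda}(g)\psi(\lambda)$. Hence it acts on the space $H^{\sigma,\lambda}_{\infty,(m)}$ of Taylor polynomials of order $m$ at $\lambda$.

An \emph{intertwining datum} $(\xi,W)$ consists of a finite sequence $\xi$ of triples $(\sigma,\lambda,m)\in\widehat M\times\aL^*_\C\times\N_0$ and a closed $G$-invariant subspace $W$ of
\[
H_\xi=\bigoplus_{(\sigma,\lambda,m)\text{ in }\xi}H^{\sigma,\lambda}_{\infty,(m)} .
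\]
It makes no difference whether $W=H_\xi$ is allowed. Consider tuples $t$ which assign to each triple of $\xi$ a $\Hom_M(E_\tau,E_\sigma)$-valued Taylor polynomial of order $m$ at $\lambda$. Composition with $t$, followed by truncation, is a $G$-map
\[
\Hol(\aL^*_\C,H)\to H_\xi,\qquad\psi\mapsto t\circ\psi .
\]
Regarding $\iota v$ as a constant function of $\lambda$, put $D^\tau_W=\{t\mid t\circ\iota v\in W\text{ for all }v\in E_\tau\}$.

\begin{defn}[Intertwining conditions in (Level 2) and (Level 3)]
\leavevmode
\begin{itemize}
\item[(D.2)] For $\psi\in\Hol(\aL^*_\C,H)$: $\ t\circ\psi\in W$ for all $(\xi,W)$ and all $t\in D^\tau_W$.
\item[(D.3)] For $\varphi\in\Hol(\aL^*_\C,\Hom_M(E_\gamma,E_\tau))$: $\ t\circ\varphi\in D^\gamma_W$ for all $(\xi,W)$ and all $t\in D^\tau_W$.
\end{itemize}
\end{defn}

By the definition of $D^\gamma_W$, condition (D.3) says exactly that (D.2) holds for all the functions
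\begin{equation}\label{eq:psiw}
\psi_w(\lambda,k)=\varphi(\lambda)\gamma(k)^{-1}w,\qquad w\in E_\gamma .
\end{equation}

\begin{lem}\label{lem:jets}
\begin{itemize}
\item[(a)] For every $T\in\EE$, the transform $\F T$ satisfies (D.2).
\item[(b)] Let $\Gamma\subset\widehat K$ be finite and let $\psi\in\Hol(\aL^*_\C,PH)$ satisfy (D.2). For every finite $F\subset\aL^*_\C$ and $m\in\N_0$, there is $d\in P\EE_0$ such that $\psi$ and $\F d$ have the same Taylor polynomials of order $m$ at the points of $F$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{eq:FT}, $t\circ\F T=\int_G g\cdot(t\circ\iota T(g))\,dg$. If $t\in D^\tau_W$, this is annihilated by every continuous linear form vanishing on $W$. So it lies in $W$.

(b) Let $\xi$ list the triples $(\sigma_i,\lambda,m)$ with $1\le i\le p$ and $\lambda\in F$, and let $t$ consist of the constant projections $E_\tau\to E_{\sigma_i}$. Then $J\psi:=t\circ\psi$ is the family of Taylor polynomials in question. Let $W$ be the closed span of the vectors $g\cdot J\iota v=J\F(l_g\delta_v)$, for $g\in G$ and $v\in E_\tau$. Then $t\in D^\tau_W$, so $J\psi\in W$.

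Let $\ell$ be a linear form on the finite-dimensional space $PH_\xi$ which vanishes on $J\F(P\EE_0)$. The function $g\mapsto\ell(P(g\cdot J\iota v))$ is real analytic. Its derivatives at $e$ are the numbers $\ell(J\F(Pl_Y\delta_v))=0$, $Y\in\U(\g)$. As $G$ is connected, the function is zero. Thus $\ell\circ P$ vanishes on $W$, and $\ell(J\psi)=0$. Since $\ell$ was arbitrary, $J\psi\in J\F(P\EE_0)$.
\end{proof}

\section{Paley-Wiener-Schwartz theorem in the $K$-finite case}\label{sect:Kfin}

Fix a finite set $\Gamma\subset\widehat K$. Let $\mathfrak t$ be maximal abelian in $\mathfrak m$, and put
\[
\hh=i\mathfrak t\oplus\aL\ \subset\ \sL=i\kk\oplus\pp\ \subset\ \g_\C .
\]
The invariant form makes $\sL$ a Euclidean space. The compact group $U\subset\operatorname{Int}(\g_\C)$ with Lie algebra $i\sL$ acts on it orthogonally. Let $\W$ be the Weyl group of $(\g_\C,\hh_\C)$. Choose positive roots, with half sum $\rho_\g$, and set
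\[
\varpi(\zeta)=\prod_{\beta>0}\langle\zeta,\beta\rangle,\qquad \Delta(x)=\sum_{w\in\W}\det(w)\,e^{w\rho_\g(x)}\qquad(\zeta\in\hh^*_\C,\ x\in\hh).
\]
The representation $\pi_\lambda$ on $H_i$ has infinitesimal character $\Lambda_i+\lambda$, where $\Lambda_i\in(i\mathfrak t)^*$ is that of $\sigma_i$ (e.g.\ \cite{Kna}, Prop.~8.22). The roots vanishing on $\aL$ are those of $\mathfrak m$, and $\Lambda_i$ is regular for them. So the polynomial $\lambda\mapsto\varpi(\Lambda_i+\lambda)$ is not zero.

\subsubsection*{Multipliers}

We use Mostow's decomposition (\cite{Mos}; cf.\ \cite{HelDS}, Chap.~VI, Thm.~1.4). The equation
\begin{equation}\label{eq:Mostow}
e^Z=e^Se^Ye^S\quad\text{in }\operatorname{Int}(\g_\C)
\end{equation}
defines a real analytic diffeomorphism $Z\mapsto(S,Y)$ from $\sL$ onto $i\kk\times\pp$, and $|Y|\le|Z|$. Indeed, $e^{\sL}\cong\operatorname{Int}(\g_\C)/U$ is a Hadamard manifold, and the right side of \eqref{eq:Mostow} is the normal exponential map of its complete totally geodesic submanifold $e^{i\kk}$. This map is a diffeomorphism, and $|Y|=\dist(e^Z,e^{i\kk})\le\dist(e^Z,1)=|Z|$.

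Each type in $\Gamma$ is a finite-dimensional representation of $\kk_\C$, in which $S\in\kk_\C$ can be exponentiated. So the range of $P$, in any $K$-module, carries operators $e^S$. By Schur orthogonality, $e^SP$ is given by integration against a $K$-finite function on $K$ which depends holomorphically on $S$. With $Z,S,Y$ as in \eqref{eq:Mostow}, define
\[
\Phi_\lambda(Z)=e^S\,P\pi_\lambda(\exp Y)\,e^S\in\End(PH).
\]
This is a real analytic function of $Z\in\sL$, and it preserves each $PH_i$.

\begin{lem}\label{lem:mean}
Let $\Lambda=\Lambda_i+\lambda$ and $x\in\hh$. On $PH_i$ we have
\begin{equation}\label{eq:mean}
\varpi(\Lambda)\,\Delta(x)\int_U\Phi_\lambda(ux)\,du=\varpi(\rho_\g)\sum_{w\in\W}\det(w)\,e^{w\Lambda(x)}.
\end{equation}
\end{lem}

\begin{proof}
Both sides are real analytic in $x$, so we may take $x$ small. The series
\[
\Psi(Z)=\sum_{n\ge0}\frac1{n!}P\pi_\lambda(Z^n)\big|_{PH}
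\]
is the Taylor series of the real analytic function $Z\mapsto P\pi_\lambda(\exp Z)|_{PH}$ on $\g$. It therefore converges near $0$ in $\g_\C$. Let $c(S,Y)$ be the Campbell-Hausdorff series for $\log(e^Se^Ye^S)$. The identity $\Psi(c(S,Y))=e^S\Psi(Y)e^S$ holds for small $S\in\kk$ and $Y\in\pp$, because $P$ commutes with $K$. Being holomorphic in $S$, it also holds for small $S\in i\kk$. Hence $\Phi_\lambda=\Psi$ near $0$ in $\sL$.

The element $z_n(x)=\int_U(ux)^n\,du$ of $\U(\g)$ is $U$-invariant, hence central. In a module with infinitesimal character $\Lambda$, it acts by a scalar $c_n(\Lambda,x)$. This scalar is polynomial in $\Lambda$, and homogeneous of degree $n$ in $x$. It remains to prove the following identity of power series in $x$, for all $\Lambda\in\hh^*_\C$:
\[
\varpi(\Lambda)\Delta(x)\sum_{n\ge0}\frac{c_n(\Lambda,x)}{n!}=\varpi(\rho_\g)\sum_{w\in\W}\det(w)\,e^{w\Lambda(x)} .
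\]
Suppose $\Lambda-\rho_\g$ is the highest weight of a finite-dimensional irreducible $\g_\C$-module $V$. Taking traces gives $c_n(\Lambda,x)=\Tr_V(x^n)/\dim V$, and the identity follows from Weyl's character and dimension formulas. Such $\Lambda$ are Zariski dense, and all coefficients are polynomials in $\Lambda$.
\end{proof}

\begin{prop}[Multipliers]\label{prop:mult}
Let $d\in P\EE_0$, $r\ge0$ and $N\in\N_0$. There are $s$ and $C$ with the following property. For every entire function $b$ on $\hh^*_\C$ with $\|b\|_{r,N}<\infty$, there is $T\in\EE_r$ such that $|T|_{-s,r}\le C\|b\|_{r,N}$ and
\[
(\F T)_i(\lambda)=\sum_{w\in\W}b\big(w(\Lambda_i+\lambda)\big)\,(\F d)_i(\lambda),\qquad i=1,\dots,p .
\]
\end{prop}

\begin{proof}
For $Z\in\sL$, put $d_Z=e^SP\,l_{\exp Y}\,e^Sd$. By \eqref{eq:FT}, $\F d_Z(\lambda)=\Phi_\lambda(Z)\F d(\lambda)$. Averaging over $K$ preserves supports in balls around $o$, so $d_Z$ is supported in $\B_{|Y|}\subset\B_{|Z|}$. For a test section $h$, the function $Z\mapsto\langle d_Z,h\rangle$ is smooth. Its $C^{s'}$-norm on $\{|Z|\le r+1\}$ is at most $C|h|_{s,r+1}$, where $s$ is $s'$ plus the order of $d$.

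By the Euclidean Paley-Wiener-Schwartz theorem, there is a distribution $\mu$ on $\hh$, supported in $\{|x|\le r\}$, with
\[
\langle\mu,e^\zeta\rangle=\varpi(\zeta)b(\zeta)/\varpi(\rho_\g),\qquad\zeta\in\hh^*_\C .
\]
Fourier inversion on $\hh$ bounds $|\langle\mu,f\rangle|$ by $C\|b\|_{r,N}$ times the $C^{s'}$-norm of $f$ on $\{|x|\le r+1\}$, with $s'$ independent of $b$. Define
\[
\langle T,h\rangle=\Big\langle\mu,\ x\mapsto\Delta(x)\int_U\langle d_{ux},h\rangle\,du\Big\rangle .
\]
If $h$ vanishes near $\B_r$, the function of $x$ vanishes near the support of $\mu$. Thus $T\in\EE_r$, and the two bounds above give $|T|_{-s,r}\le C\|b\|_{r,N}$. Finally, by Lem.~\ref{lem:mean} with $\Lambda=\Lambda_i+\lambda$,
\[
\varpi(\Lambda)(\F T)_i(\lambda)=\sum_{w\in\W}\det(w)\varpi(w\Lambda)\,b(w\Lambda)\,(\F d)_i(\lambda).
\]
Since $\det(w)\varpi(w\Lambda)=\varpi(\Lambda)$, we may cancel this non-zero polynomial in $\lambda$.
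\end{proof}

\subsubsection*{Division}

We quote the following classical theorem on Euclidean space.

\begin{thm}[Ehrenpreis, Malgrange; \cite{Hor2}, Sect.~7.6]\label{thm:div}
Let $n_1,\dots,n_q$ be polynomial maps from $\hh^*_\C$ to a finite-dimensional space $V$, and let $r\ge0$, $N\in\N_0$. There are $N'$ and $C$ with the following property. Let $f:\hh^*_\C\to V$ be entire with $\|f\|_{r,N}<\infty$. Suppose that, at each point and to each finite order, $f$ agrees with some combination of the $n_j$ with polynomial coefficients. Then $f=\sum_jb_jn_j$ with entire functions $b_j$ satisfying $\|b_j\|_{r,N'}\le C\|f\|_{r,N}$.
\end{thm}

To match this with the reference, note that Krull's intersection theorem and Cartan's Theorem~B give $f=\sum_j b_jn_j$ with some entire $b_j$. By (\cite{Hor2}, Thm.~7.6.11), applied with the plurisubharmonic Lipschitz weight $2r|\Rea\zeta|+(2N+\dim\hh+1)\log(1+|\zeta|^2)$, they can be chosen with weighted $L^2$-bounds, at the cost of a polynomial factor. The mean value inequality makes these bounds pointwise.

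\begin{prop}[The $K$-finite case]\label{prop:Kfin}
Let $r\ge0$ and $N\in\N_0$. There are $s$ and $C$, depending also on $\Gamma$, with the following property. Every $\psi\in\Hol(\aL^*_\C,PH)$ satisfying (D.2) and $\|\psi\|_{r,N}<\infty$ equals $\F T$ for some $T\in\EE_r$ with $|T|_{-s,r}\le C\|\psi\|_{r,N}$.
\end{prop}

\begin{proof}
To any function $\psi:\aL^*_\C\to PH$ we attach the function
\[
\psi^\sharp:\hh^*_\C\to(PH)^{\W},\qquad \psi^\sharp(\zeta)=\big(\psi((w\zeta)|_\aL)\big)_{w\in\W}.
\]
The maps $\zeta\mapsto(w\zeta)|_\aL$ are real and do not increase norms, so $\|\psi^\sharp\|_{r,N}\le C\|\psi\|_{r,N}$. The polynomial maps $(\F d)^\sharp$, $d\in P\EE_0$, generate a module over the ring of polynomials on $\hh^*_\C$. By Hilbert's basis theorem, finitely many of them, say $(\F d_1)^\sharp,\dots,(\F d_q)^\sharp$, already generate it.

Now let $\psi$ be as in the statement, and let $\zeta_0\in\hh^*_\C$. Apply Lem.~\ref{lem:jets}~(b) to $F=\{(w\zeta_0)|_\aL\mid w\in\W\}$. It shows that $\psi^\sharp$ agrees at $\zeta_0$, to any given order, with some $(\F d)^\sharp$. Hence Thm.~\ref{thm:div} gives
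\[
\psi^\sharp=\sum_{j=1}^q b_j\,(\F d_j)^\sharp,\qquad\|b_j\|_{r,N'}\le C\|\psi\|_{r,N}.
\]
At $\zeta=w^{-1}(\Lambda_i+\lambda)$, the $w$-th entry of this equation reads
\[
\psi(\lambda)=\sum_{j=1}^q b_j\big(w^{-1}(\Lambda_i+\lambda)\big)\,\F d_j(\lambda).
\]
Take the $i$-th component and sum over $w$. The result is $|\W|\,\psi_i=\sum_j(\F T_j)_i$ for every $i$, where $T_j$ is attached to $d_j$ and $b_j$ by Prop.~\ref{prop:mult}. So $T=|\W|^{-1}\sum_jT_j$ has the required properties.
\end{proof}

\section{The topological Paley-Wiener-Schwartz theorem and its proof}\label{sect:PWS}

\begin{defn}[Paley-Wiener-Schwartz spaces in (Level 2) and (Level 3)]
Let $r\ge0$.
\begin{itemize}
\item[(a)] $PWS_{\tau,r}$ consists of the $\psi\in\Hol(\aL^*_\C,H)$ satisfying (D.2) such that, for each $\alpha$, $\|\psi\|_{r,N,\alpha}$ is finite for some $N\in\N_0$. For fixed $N$, let $PWS_{\tau,r,N}$ be the subspace on which all $\|\cdot\|_{r,N,\alpha}$ are finite, with these seminorms.
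\item[(b)] $\prescript{}{\gamma}{PWS}_{\tau,r,N}$ is the normed space of the $\varphi\in\Hol(\aL^*_\C,\Hom_M(E_\gamma,E_\tau))$ satisfying (D.3) and $\|\varphi\|_{r,N}<\infty$. Its union over $N\in\N_0$ is $\prescript{}{\gamma}{PWS}_{\tau,r}$.
\end{itemize}
The locally convex inductive limits over all $(r,N)$ are denoted by $PWS_\tau$ and $\prescript{}{\gamma}{PWS}_\tau$.
\end{defn}

\begin{thm}[Topological Paley-Wiener-Schwartz theorem, \cite{OP}, Thm.~4]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] The map $\F:C^{-\infty}_c(X,\E_\tau)\to PWS_\tau$ is a topological isomorphism. It maps $C^{-\infty}_r(X,\E_\tau)$ bijectively onto $PWS_{\tau,r}$ for every $r\ge0$.
\item[(b)] The map $\prescript{}{\gamma}{\F}:C^{-\infty}_c(G,\gamma,\tau)\to\prescript{}{\gamma}{PWS}_\tau$ is a topological isomorphism. It maps $C^{-\infty}_r(G,\gamma,\tau)$ bijectively onto $\prescript{}{\gamma}{PWS}_{\tau,r}$ for every $r\ge0$.
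\end{itemize}
\end{thm}

\subsubsection*{Injectivity and an estimate uniform in the $K$-types}

We need two textbook facts. First, every irreducible unitary representation of $G$ is admissible, and its $(\g,K)$-module embeds in that of some $\pi_{\sigma,\lambda}$ (Harish-Chandra, Casselman; \cite{Wal}, Sect.~3.4 and Thm.~3.8.3). Second, a function in $C^\infty_c(G)$ which acts by zero in all irreducible unitary representations vanishes (Gelfand-Raikov).

\begin{lem}\label{lem:inj}
If $f\in C^\infty_c(X,\E_\tau)$ and $\F f=0$, then $f=0$.
\end{lem}

\begin{proof}
Let $(\pi,V)$ be irreducible and unitary, with an embedding $\theta$ of its $(\g,K)$-module into $\pi_{\sigma,\lambda}$. Let $x\in V$ and $\tilde v\in E_{\tilde\tau}$. The formula
\[
Lv=\int_K\langle\tau(k)^{-1}v,\tilde v\rangle\,\pi(k)x\,dk
\]
defines a $K$-map $L:E_\tau\to V$. By the right $K$-equivariance of $f$,
\[
\pi(\langle f,\tilde v\rangle)x=\int_G\pi(g)Lf(g)\,dg .
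\]
Moreover $\theta L=t\circ\iota$, where $t\in\Hom_M(E_\tau,E_\sigma)$ is given by $tv=(\theta Lv)(1)$.

For $K$-finite $y\in V$, choose a $K$-finite linear form $\ell$ on $H^\sigma_\infty$ with $\ell\circ\theta=\langle\cdot,y\rangle$. The real analytic functions $\langle\pi(g)Lv,y\rangle$ and $\ell(\pi_{\sigma,\lambda}(g)\theta Lv)$ have the same derivatives at $e$, so they coincide. Therefore
\[
\langle\pi(\langle f,\tilde v\rangle)x,y\rangle=\ell\big(t\circ\F f(\lambda)\big)=0 .
\]
Thus $\pi(\langle f,\tilde v\rangle)=0$ for all $\pi$ and $\tilde v$, and $f=0$.
\end{proof}

\begin{prop}\label{prop:apriori}
For $r\ge0$ and $N\in\N_0$, there are $s$ and $C$ such that
\[
|T|_{-s,r}\le C\|\F T\|_{r,N}\qquad\text{for all }T\in\EE_r .
\]
\end{prop}

\begin{proof}
We may assume that the right side is finite. Let $\Gamma$ be the set of $K$-types occurring in $\tau$, and let $R=2r+1$. For $\eta\in C^\infty(G)$ supported in $\B_{r+1}$, put
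\[
f_\eta=P\int_G\eta(g)\,l_gT\,dg .
\]
This is a smooth section supported in $\B_R$. Evaluation at $e$ is a $K$-map into $E_\tau$, so it is unaffected by $P$. Hence
\begin{equation}\label{eq:eval}
f_\eta(e)=\int_G\eta(g^{-1})T(g)\,dg .
\end{equation}
The transform $\F f_\eta(\lambda)=P\pi_\lambda(\eta)\F T(\lambda)$ takes values in $PH$ and satisfies (D.2). By Lem.~\ref{lem:growth}~(b), $\|\F f_\eta\|_{R,0}\le C|\eta|_{2N,r+1}\|\F T\|_{r,N}$. Prop.~\ref{prop:Kfin} provides a preimage $T'\in\EE_R$ of $\F f_\eta$, with a bound. Every left convolution of $T'-f_\eta$ with a test function vanishes by \eqref{eq:FT} and Lem.~\ref{lem:inj}, so $T'=f_\eta$. Thus, for some $s_0$ independent of $T$ and $\eta$,
\begin{equation}\label{eq:weak}
|f_\eta|_{-s_0,R}\le C|\eta|_{2N,r+1}\|\F T\|_{r,N}.
\end{equation}

The Casimir element $\Omega$ acts on sections of $\E_\tau$ as an elliptic operator of order two. By the elliptic estimate and the Sobolev embedding, there is $n$ such that
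\[
|f(e)|\le C\big(|f|_{-s_0,R}+|l_\Omega^nf|_{-s_0,R}\big)
\]
for all smooth sections $f$ supported in $\B_R$. Since $\Omega$ is central, $l_\Omega^nf_\eta=f_{l_\Omega^n\eta}$. Applying \eqref{eq:weak} to $\eta$ and to $l_\Omega^n\eta$, and using \eqref{eq:eval}, we get
\[
\Big|\int_G\eta(g^{-1})T(g)\,dg\Big|\le C|\eta|_{2N+2n,r+1}\|\F T\|_{r,N}.
\]
Fix a cut-off function $\chi$ which equals $1$ near $\B_r$ and is supported in $\B_{r+1}$. Given a test section $h$, let $\eta(g^{-1})$ run through the components of $\chi(g)h(g)$. This gives the claim with $s=2N+2n$.
\end{proof}

\subsubsection*{End of the proof of Thm.~\ref{thm:main}}

\begin{proof}[Proof of (a)]
By Lem.~\ref{lem:growth}~(a) and Lem.~\ref{lem:jets}~(a), $\F$ maps $\EE_r$ into $\bigcup_NPWS_{\tau,r,N}\subset PWS_{\tau,r}$. It is injective by Prop.~\ref{prop:apriori}.

For surjectivity, let $\psi\in PWS_{\tau,r}$ and choose $N$ with $\|\psi\|_{r,N}<\infty$. By the Peter-Weyl theorem, there are $K$-finite functions $\chi_n\ge0$ on $K$, of integral one, which converge to the Dirac measure at the identity. The functions
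\[
\psi^{(n)}=\int_K\chi_n(k)\,l_k\psi\,dk
\]
converge pointwise to $\psi$, and $\|\psi^{(n)}\|_{r,N}\le\|\psi\|_{r,N}$. Each involves only finitely many $K$-types. Each satisfies (D.2), because the spaces $W$ are closed and $K$-invariant. By Prop.~\ref{prop:Kfin}, $\psi^{(n)}=\F T_n$ with $T_n\in\EE_r$. By Prop.~\ref{prop:apriori}, the $T_n$ are equicontinuous, so they have a weak cluster point $T\in\EE_r$. Testing against $e_{\lambda,k}$ gives $\F T=\psi$.

Prop.~\ref{prop:apriori} shows that $\F^{-1}$ is continuous on each $PWS_{\tau,r,N}$, hence on the inductive limit. By Lem.~\ref{lem:growth}~(a), $\F$ maps every bounded subset of $\EE$ to a bounded subset of some $PWS_{\tau,r,N}$. As the strong dual of a reflexive Fr\'echet space, $\EE$ is bornological (\cite{Sch}, IV.6.6, Cor.~1). So $\F$ is continuous.
\end{proof}

\begin{proof}[Proof of (b)]
The correspondence $\varphi\mapsto(w\mapsto\psi_w)$ of \eqref{eq:psiw} is a topological isomorphism from $\prescript{}{\gamma}{PWS}_{\tau,r,N}$ onto $\Hom_K(E_\gamma,PWS_{\tau,r,N})$. Its inverse is evaluation at $k=1$. It sends $\prescript{}{\gamma}{\F}S$ to $w\mapsto\F(Sw)$. Since $\F$ is $K$-equivariant, the bijections and the continuity of the inverse follow from (a).

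Averaging over $K$ shows that $\Hom_K(E_\gamma,\EE)$ is a topological direct summand of $\Hom(E_\gamma,\EE)$, so it is bornological. The continuity of $\prescript{}{\gamma}{\F}$ now follows from Lem.~\ref{lem:growth}~(a) as before.
\end{proof}

\begin{req}
Surjectivity used the growth condition only for $\alpha=0$. In the presence of (D.2), the bounds on the $K$-derivatives are therefore automatic, with $N$ independent of $\alpha$.
\end{req}

\section{Smooth sections}

The theorem for smooth sections (\cite{OP}, Thm.~3), which is the starting point there, is now a consequence. Let $PW_{\tau,r}$ be the space of $\psi\in\Hol(\aL^*_\C,H)$ satisfying (D.2) for which all $\|\psi\|_{r,N,\alpha}$, $N\in\mathbb Z$, are finite, with these seminorms.

\begin{cor}
For $r>0$, the map $\F:C^\infty_r(X,\E_\tau)\to PW_{\tau,r}$ is a topological isomorphism. Applying $\Hom_K(E_\gamma,\cdot)$ gives the corresponding statement in (Level~3).
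\end{cor}

\begin{proof}
Write $f=\sum_jf_jv_j$ in a basis of $E_\tau$. Then $l_{Y_\alpha}\F f(\lambda)=\sum_j\pi_\lambda(l_{Y_\alpha}f_j)\iota v_j$. By Lem.~\ref{lem:growth}~(b) and Lem.~\ref{lem:jets}~(a), $\F$ maps $C^\infty_r(X,\E_\tau)$ continuously into $PW_{\tau,r}$.

Conversely, let $\psi\in PW_{\tau,r}$. By Thm.~\ref{thm:main}, $\psi=\F T$ for a unique $T\in\EE_r$. On each $H_i$, $\pi_\lambda(\Omega)$ is a scalar which is quadratic in $\lambda$. So Prop.~\ref{prop:apriori} with $N=0$ gives $|l_\Omega^nT|_{-s,r}\le C_n\|\psi\|_{r,-n}$ for all $n\in\N_0$, with $s$ independent of $n$. By elliptic regularity, $T$ is smooth and depends continuously on $\psi$.
\end{proof}

\end{document}
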